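# Testing Large-Margin Halfspaces with Fewer Samples Than Learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two questions about an unknown distribution of labeled points in the unit ball, of arbitrary dimension:

1. How many samples are needed to test whether it is linearly separable with margin $\gamma$?
2. How many are needed to estimate the best hinge loss of a linear predictor of norm $1/\gamma$?

For constant accuracy, both tasks can be done by learning a predictor, which takes $\Theta(1/\gamma^2)$ samples. We show that testing takes only $o(1/\gamma^2)$ samples, with no assumption on the distribution. Halfspaces without a margin, in contrast, were recently shown to be as hard to test as to learn. For the second task we prove a tight lower bound of $\Omega(1/\gamma^2)$. The tester simulates gradient descent on the true distribution from a vanishing fraction of the samples needed to learn. Its main tool is a Chebyshev polynomial of a resampling operator, which multiplies two expectations at almost no extra cost in samples.

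## 1 Introduction

Labels are expensive, so it is useful to know whether a model fits before paying to train it.

**Example 1.1.** A laboratory wants to predict from a long list of measurements whether a compound is toxic. If toxic and safe compounds are separated by a hyperplane with margin $\gamma$, then about $1/\gamma^2$ experiments suffice to train a support vector machine. If they are not, that budget may be wasted. Can a pilot study, using a negligible fraction of the budget, tell which case holds?

We show that asymptotically it can, whatever the distribution of the measurements. We represent an example $x\in\mathbb R^d$ with $\|x\|\le1$ and label $b\in\{\pm1\}$ by the vector $z=bx$, and write $\mathcal D$ for the distribution of $z$.

**Definition 1.2 (Testing margin).** Let $\gamma,\varepsilon\in(0,1)$. The distribution $\mathcal D$ *has margin $\gamma$* if some unit vector $w$ satisfies $\langle w,z\rangle\ge\gamma$ almost surely. It is *$\varepsilon$-far* from having margin $\gamma$ if every unit vector $w$ satisfies
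$$\mathbb P[\langle w,z\rangle<(1-\varepsilon)\gamma]>\varepsilon .$$
A *margin tester* receives $\gamma$, $\varepsilon$ and independent samples from $\mathcal D$. With probability at least $3/4$, it must accept in the first case and reject in the second.

In particular, a margin tester rejects when every homogeneous halfspace has error greater than $\varepsilon$.

### 1.1 Testing vs. Learning Halfspaces

Goldreich, Goldwasser and Ron [GGR98] asked which classes can be tested with fewer samples than they can be learned. For halfspaces in $\mathbb R^d$, about $\sqrt d$ samples suffice under Gaussian or rotation-invariant distributions [BBBY12, Har19]. Kong and Valiant [KV18] estimate the best error of a linear predictor from a sublinear number of samples, also under assumptions on the distribution.

Without such assumptions the saving disappears. Blais, Ferreira Pinto Jr. and Harms [BFH21] proved a lower bound of $\Omega(d/\log d)$. Chen, Ferreira Pinto Jr., Harms, Patel and Servedio [CFHPS26] recently obtained the tight bound $\Theta(d/\varepsilon)$, equal to the cost of learning.

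For high-dimensional data and kernel methods, the relevant parameter is $1/\gamma^2$ rather than $d$. For fixed $\varepsilon$, uniform convergence [BM02] gives both a learner and a tester with $O(1/\gamma^2)$ samples. The learner is optimal, because $\lfloor1/\gamma^2\rfloor$ orthonormal vectors are shattered with margin $\gamma$. To our knowledge, no better distribution-free tester was known. Our main result separates testing from learning.

**Theorem 1.3.** *For every $\varepsilon,\delta\in(0,1)$ there is $\gamma_0>0$ such that, for all $\gamma\le\gamma_0$ and all $d$, there is a margin tester that uses at most $\delta/\gamma^2$ samples. That is, for each fixed $\varepsilon$, the sample complexity of testing margin is $o(1/\gamma^2)$, uniformly in the dimension.*

**Remark 1.4.** For $\varepsilon\le1/4$ the saving is at most logarithmic. For distributions with nonzero probabilities at least $1/N$, distinguishing support size at most $N/8$ from at least $7N/8$ takes $\Omega(N/\log N)$ samples [WY19, BFH21]. Map element $i$ to the basis vector $e_i$ and take $\gamma=\sqrt{8/N}$. A unit vector has at most $2N/9$ coordinates of size at least $3\gamma/4$, so a margin tester distinguishes the two cases.

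The slack $(1-\varepsilon)$ in the margin is also needed. The best margin on $s$ points of the form $ae_0+a'e_i$ is $\sqrt{a^2+a'^2/s}$. Without slack, arbitrarily large support-size problems would therefore embed at a fixed $\gamma$.

### 1.2 Estimating the Hinge Loss

The natural way to test would be to estimate the objective value of the support vector machine,
$$\mathsf{hinge}_\gamma(\mathcal D)=\min_{\|w\|\le1/\gamma}\mathbb E\,(1-\langle w,z\rangle)_+ .$$
Uniform convergence estimates this to constant accuracy from $O(1/\gamma^2)$ samples. Here no saving is possible.

**Theorem 1.5.** *There is an absolute constant $c>0$ such that, for all sufficiently small $\gamma$ and in sufficiently high dimension, distinguishing $\mathsf{hinge}_\gamma(\mathcal D)=0$ from $\mathsf{hinge}_\gamma(\mathcal D)\ge3/16$ with probability $3/4$ requires $c/\gamma^2$ samples.*

The yes-instances of the two theorems are the same. The difference is that a margin tester may disregard a small fraction of the points, however badly they are misclassified.

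### 1.3 Techniques and Open Problems

Consider gradient descent on the true distribution. Each step applies a nonlinear function to an expectation and then takes another expectation. Suppose a bounded statistic has the right mean $\mu$, and we need a statistic with mean $\varphi(\mu)$. The usual method approximates $\varphi$ by a polynomial and estimates $\mu^r$ by a product of $r$ independent copies, as in Bernoulli factories [KO94]. This multiplies the sample size by $r$. Since the required degree grows as the sample shrinks, it does not give the saving we want.

**Main idea.** The copies may share almost all of their samples. Split the sample into $m$ blocks, and let $\mathcal R$ be the operator that resamples a random block. A Chebyshev polynomial in $\mathcal R$ of degree $O(\sqrt m)$ approximates complete resampling, yet it uses only $O(\sqrt m)$ new blocks. So $\mu^r$ can be estimated with small bias from twice the original sample, for every constant $r$. This polynomial is the familiar one that approximates OR [NS94] and that is used to estimate and test support size [WY19, FH26].

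This lets us simulate any constant number of gradient steps, with exponentially small failure probability. It remains to show that constantly many steps suffice. We precondition, restrict the loss to a slab, and try $2^{o(1/\gamma^2)}$ starting points. We prove that one of them works by combining algorithmic stability [BE02] with an iterated pigeonhole argument of the kind used for strong regularity [AFKS00].

**Open questions.** We do not determine the exact sample complexity. Our proof is effective, but the factor it saves grows extremely slowly. Is $O(1/(\gamma^2\log(1/\gamma)))$ achievable? Our tester also enumerates a very large list. Can $o(1/\gamma^2)$ samples be achieved in polynomial time?

### 1.4 Organization

- **Section 2** defines the score on which the tester bases its decision.
- **Section 3** shows how to estimate quantities computed by gradient descent on $\mathcal D$.
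- **Section 4** chooses the starting points and proves Theorem 1.3.
- **Section 5** proves Theorem 1.5.

Three technical lemmas are proved in the appendices.

## 2 Defining a Test Statistic

Fix $\varepsilon$ and a constant $K\ge2$, and put
$$k=1/\gamma^2,\qquad n=\lceil k/K\rceil,\qquad \theta=\varepsilon^2/4,\qquad \eta=\theta\varepsilon/16 .$$
We assume that $k$ is large in terms of $\varepsilon$ and $K$. In particular $n\le k\le Kn$. The tester draws four independent samples $S_1,\dots,S_4$, each of size $n$. Since $K$ is arbitrary, this suffices for Theorem 1.3. No constant below depends on $n$, $d$ or $\mathcal D$.

### 2.1 The score

Having margin $\gamma$ means that some $w^*$ with $\|w^*\|^2\le k$ satisfies $\langle w^*,z\rangle\ge1$ almost surely.

**Definition 2.1 (Score).** For $w\in\mathbb R^d$, let
$$\mathsf{Score}(w)=\mathbb E\min\{1,(1-\langle w,z\rangle)_+\}+\theta\|w\|^2/k .$$

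**Proposition 2.2.** *If $\mathcal D$ is $\varepsilon$-far from having margin $\gamma$, then $\mathsf{Score}(w)>\theta+8\eta$ for all $w$.*

*Proof.* Suppose $\mathsf{Score}(w)\le\theta+8\eta=\theta(1+\varepsilon/2)$. Then $\|w\|\le(1+\varepsilon/4)\sqrt k$. By Markov's inequality,
$$\mathbb P[\langle w,z\rangle<1-\varepsilon/2]\le(2/\varepsilon)\,\theta(1+\varepsilon/2)<\varepsilon .$$
So $w\ne0$. Since $(1-\varepsilon/2)/(1+\varepsilon/4)\ge1-\varepsilon$, the unit vector $w/\|w\|$ contradicts farness. ∎

The tester will estimate the scores of many vectors $w$. These vectors are defined in terms of $\mathcal D$, and the tester never learns them.

### 2.2 Preconditioning

The first two samples define
$$A=\frac1n\Big(I+\sum_{z\in S_1\cup S_2}zz^\top\Big),\qquad \|w\|_A=\|A^{1/2}w\|,\qquad y=A^{-1/2}z .$$
There are too few samples for $A$ to approximate $\mathbb E\,zz^\top$ spectrally, so we use a weaker property. Throughout, $p=7/6$, whose conjugate exponent is $7$.

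**Definition 2.3 (Regular vector).** Let $\Lambda\ge1$. A random vector $y$ is *$\Lambda$-regular* if
$$\|y\|^2\le\Lambda n\ \text{ always},\qquad \operatorname{tr}\big[(\mathbb E\,yy^\top)^2\big]\le\Lambda n,\qquad \sup_{\|v\|\le1}\mathbb E|\langle v,y\rangle|^p\le\Lambda .$$
It is *weakly $\Lambda$-regular* if the same holds with $p$ replaced by $1$.

Regularity implies weak regularity. The next two lemmas are proved in Appendix A.

**Lemma 2.4.** *If $y$ is weakly $\Lambda$-regular and $y_1,\dots,y_n$ are independent copies, then*
$$\mathbb E\sup_{\|v\|\le1}\Big|\frac1n\sum_i|\langle v,y_i\rangle|^p-\mathbb E|\langle v,y\rangle|^p\Big|\le C(\Lambda).$$

**Lemma 2.5.** *There is an absolute constant $\Lambda$ such that, for every $\mathcal D$, with probability at least $0.97$ over $S_1,S_2$, the vector $y=A^{-1/2}z$ with $z\sim\mathcal D$ is $\Lambda$-regular.*

## 3 Estimating the Statistic

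In this section $z\mapsto y$ is any known map into a Euclidean space, and $y$ is $\Lambda$-regular under the unknown $\mathcal D$. The sample is $X=(z_1,\dots,z_n)$. Put
$$\Gamma(X)=\sup_{\|v\|\le1}\frac1n\sum_i|\langle v,y_i\rangle|^p .$$
By Lemma 2.4, $\mathbb E\,\Gamma\le\Lambda+C(\Lambda)$. For any function $a$ and numbers $a_i$, Hölder's inequality gives
$$\|\mathbb E[a(z)y]\|\le\Lambda\,(\mathbb E|a|^7)^{1/7},\qquad \Big\|\frac1n\sum_ia_iy_i\Big\|\le\Gamma^{1/p}\Big(\frac1n\sum_i|a_i|^7\Big)^{1/7}. \tag{1}$$

### 3.1 Programs

**Definition 3.1 (Programs).** A *population program of size $B$* defines at most $B$ vectors $v_1,v_2,\dots$ in order. Each is defined by one of the following steps.

- A *linear step* sets $v_t=c+\sum_{j<t}L_jv_j$, where the vector $c$ and the matrices $L_j$ have norm at most $B$.
- A *population step* sets $v_t=\mathbb E[\varphi(z;\langle v_j,y\rangle)\,y]$ for some $j<t$.

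A *sample program of size $B$* has, in place of population steps, *sample steps*
$$v_t=\frac1n\sum_{i\in I}\varphi\big(z_i;\langle v_1,y_i\rangle,\dots,\langle v_{t-1},y_i\rangle\big)\,y_i,\qquad I\subseteq[n].$$
In both cases $\varphi(z;\cdot)$ is bounded by $B$ and is $B$-Lipschitz in the $\ell_1$ norm, for every $z$. The data $c,L_j,\varphi,I$ may vary from step to step. They are known and do not depend on $\mathcal D$ or $X$.

The goal of this section is the following theorem.

**Theorem 3.2 (Simulation).** *For all $B,\Lambda,\Lambda_0\ge1$ and $\tau>0$ there are $c>0$ and $n_0$ with the following property. Let $n\ge n_0$, and let $v_s,v_t$ be vectors of a population program of size $B$. Then there is a statistic $\widehat S(X)$ such that, for every $\mathcal D$ under which $y$ is $\Lambda$-regular,*
$$\mathbb P\big[\Gamma(X)\le\Lambda_0\ \text{ and }\ |\widehat S-\langle v_s,v_t\rangle|>\tau\big]\le8e^{-cn}.$$

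We first record two properties of sample programs.

**Proposition 3.3.** *Consider a sample program of size $B$.*

1. *Each of its vectors has norm at most $C(B)(1+\Gamma(X)^{1/p})$.*
2. *For all $\Lambda'\ge1$ and $\tau>0$ there is $\zeta=\zeta(B,\Lambda',\tau)>0$ such that the following holds. If $\Gamma(X),\Gamma(X')\le\Lambda'$ and $X,X'$ differ in at most $\zeta n$ positions, then corresponding vectors differ by at most $\tau$ in norm.*

*Proof.* The first claim follows from (1) by induction. For the second, suppose all earlier vectors differ by at most $\Delta$. After a linear step the difference is at most $B^2\Delta$.

In a sample step, let $a_i,a_i'$ be the two sets of coefficients. Over the common positions we have $\frac1n\sum|a_i-a_i'|\le B^2\Lambda'\Delta$ and $|a_i-a'_i|\le2B$. By (1), the new vectors differ by at most
$$\Lambda'\big((2B)^6B^2\Lambda'\Delta\big)^{1/7}+2\Lambda'B\zeta^{1/7}.$$
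Iterating at most $B$ times gives a bound that tends to $0$ with $\zeta$. ∎

### 3.2 Chebyshev polynomials and products of expectations

For an injection $\pi:[N]\to\mathbb N$, write $X_\pi=(z_{\pi(1)},\dots,z_{\pi(N)})$.

**Lemma 3.4 (Products).** *For all $\alpha,\xi\in(0,1)$ there is $C$ such that, for all $N\ge C$, there are at most $C$ coefficients $a_l\in[-C,C]$ and injections $\pi_l:[N]\to[\lfloor(1+\alpha)N\rfloor]$ with the following property. For all i.i.d. $z_1,z_2,\dots$ and all bounded functions $f,g$ of $N$ points,*
$$\Big|\sum_la_l\,\mathbb E\big[f(z_1,\dots,z_N)\,g(X_{\pi_l})\big]-\mathbb Ef\cdot\mathbb Eg\Big|\le\xi\|f\|_\infty\|g\|_\infty .$$

*Proof.* Choose $m\ge4$ so that $D=\lceil\sqrt m\ln(2/\xi)\rceil\le\alpha m/2$. Let $T_D$ be the Chebyshev polynomial of degree $D$, and put
$$P(x)=\frac{T_D\big(x/(1-1/m)\big)}{T_D\big(1/(1-1/m)\big)}=\sum_{s=0}^Dc_sx^s .$$
Recall that $|T_D|\le1$ on $[-1,1]$ and $T_D(1+u)\ge\frac12(1+\sqrt{2u})^D$ for $u\ge0$. The denominator is therefore at least $\frac12e^{D/\sqrt m}\ge1/\xi$. So $P(1)=1$ and $|P|\le\xi$ on $[0,1-1/m]$.

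Take $m+D$ consecutive blocks of $\lceil N/m\rceil$ points. For large $N$ they contain at most $(1+\alpha)N$ points. Regard $f$ and $g$ as functions of the first $m$ blocks.

Let $E_i$ average over block $i$, and let $\mathcal R=\frac1m\sum_{i\le m}E_i$. The $E_i$ are commuting orthogonal projections on $L^2$, and their product is the projection onto constants. So $\mathcal R$ fixes constants and has spectrum in $[0,1-1/m]$ on their orthogonal complement. Hence
$$|\langle f,P(\mathcal R)g\rangle-\mathbb Ef\,\mathbb Eg|\le\xi\|f\|_2\|g\|_2 .$$
Finally, $\langle f,\mathcal R^sg\rangle$ is the average of $\mathbb E[f\cdot g(X_\pi)]$ over $(i_1,\dots,i_s)\in[m]^s$. Here $\pi$ replaces the blocks in the set $\{i_1,\dots,i_s\}$ by distinct blocks among the $D$ spare ones. ∎

**Corollary 3.5 (Powers).** *For all $r,H,\xi$ there is $C$ such that, for all $N\ge C$, there are at most $C$ coefficients $a_l\in[-C,C]$ and injections $\pi_{l,s}:[N]\to[2N]$ for which*
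$$\Big|\mathbb E\sum_la_l\prod_{s=1}^rf(X_{\pi_{l,s}})-(\mathbb Ef)^r\Big|\le\xi$$
*for every distribution and every function $f$ of $N$ points with $|f|\le H$.*

*Proof.* Apply Lemma 3.4 a total of $r-1$ times with $\alpha=1/(2r)$, each time multiplying $f$ by the combination $g$ built so far. Choose the accuracy of each application after the bound on $\|g\|_\infty$ is known. The number of points grows by a factor of at most $(1+1/(2r))^r<2$. ∎

### 3.3 Bias

**Lemma 3.6.** *For all $B,\Lambda$ and $\delta,\tau\in(0,1)$ there are $B'$ and $n_0$ such that the following holds for $n\ge n_0$. For each vector $v_t$ of a population program of size $B$, there is a sample program of size $B'$ that reads only the first $\lfloor\delta n\rfloor$ points and whose last vector $\hat v_t$ satisfies $\|\mathbb E\hat v_t-v_t\|\le\tau$ whenever $y$ is $\Lambda$-regular.*

*Proof.* We use induction on $t$, for all $\delta$ and $\tau$ at once. For a linear step, apply the hypothesis to each earlier vector with accuracy $\tau/B^2$, on the same points, and use linearity.

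Now let $v_t=\mathbb E[\varphi(z;\langle v_j,y\rangle)y]$. Choose $\xi\in(0,1)$ so that
$$\Lambda\big((2B+2)^6\cdot4B\Lambda\xi\big)^{1/7}\le\tau .$$
Put $N=\lfloor\delta n/3\rfloor$. By induction there is a vector $\hat v_j$ that reads $N$ points and has bias at most $\xi$.

*Clipping.* For each $z$, let $f_z(X)$ be $\langle\hat v_j(X),y\rangle$ clipped to $[-H,H]$, and let $\mu(z)=\mathbb E_Xf_z$. Clipping changes a number $u$ by at most $|u|^pH^{1-p}$. By Proposition 3.3, $\mathbb E\|\hat v_j\|^p$ is bounded by a constant. So for a large enough constant $H$,
$$\mathbb E_z|\mu(z)-\langle v_j,y\rangle|\le\Lambda\xi+\Lambda H^{1-p}\,\mathbb E\|\hat v_j\|^p\le2\Lambda\xi .$$

*Applying $\varphi$.* The Bernstein polynomial of $\varphi(z;\cdot)$ on $[-H,H]$, of a large enough constant degree, approximates it within $\xi$. Its degree and coefficients are bounded uniformly in $z$. Replace each power in this polynomial by the combination from Corollary 3.5, applied to $f_z$ with sufficiently high accuracy. We get a function $\hat\varphi(z;X)$ of the first $2N$ points such that
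$$|\mathbb E_X\hat\varphi(z;X)-\varphi(z;\mu(z))|\le2\xi\qquad\text{for every }z .$$
The injections in Corollary 3.5 do not depend on $z$. Thus $\hat\varphi$ is a bounded Lipschitz function of constantly many quantities $\langle\hat v_j(X_\pi),y\rangle$, and each $\hat v_j(X_\pi)$ is computed by a sample program.

*Averaging.* Define
$$\hat v_t=\frac1N\sum_{2N<i\le3N}\hat\varphi(z_i;X)\,y_i .$$
This is a sample step, since $n/N$ is bounded. The points being averaged are independent of the first $2N$. Hence $\mathbb E\hat v_t-v_t=\mathbb E[a(z)y]$, where
$$a(z)=\mathbb E_X\hat\varphi(z;X)-\varphi(z;\langle v_j,y\rangle).$$
We have $|a|\le2B+2$ and $\mathbb E|a|\le2\xi+2B\Lambda\xi\le4B\Lambda\xi$. By (1) and the choice of $\xi$, the bias is at most $\tau$. ∎

### 3.4 Concentration

The vector $\hat v_t$ is close to $v_t$ only in expectation. The inner products that we need, however, are concentrated.

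*Proof of Theorem 3.2.* By (1), the vectors of the population program have bounded norm. Use Lemma 3.6 to compute $\hat v_s$ and $\hat v_t$ on disjoint halves of $X$, and let $\widehat S=\langle\hat v_s,\hat v_t\rangle$. Take the biases small enough. Then independence and Proposition 3.3 give, for a constant $C$,
$$|\mathbb E\widehat S-\langle v_s,v_t\rangle|\le\tau/4,\qquad \mathbb E|\widehat S|^p\le C .$$

Let $\mathcal G=\{\Gamma\le\Lambda'\}$, where $\Lambda'\ge\Lambda_0$ is a large constant with $\mathbb P[\mathcal G]\ge1/2$. Let $\nu$ be a median of $\widehat S$ conditioned on $\mathcal G$. The sets $\mathcal G\cap\{\widehat S\le\nu\}$ and $\mathcal G\cap\{\widehat S\ge\nu\}$ each have probability at least $1/4$. In particular $|\nu|^p\le4C$.

By Proposition 3.3, there is $\zeta>0$ such that every $X\in\mathcal G$ within Hamming distance $\zeta n$ of both sets satisfies $|\widehat S-\nu|\le\tau/4$. For any event $\mathcal E$ in a product of $n$ probability spaces, the bounded differences inequality [McD89] gives
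$$\mathbb P[\mathcal E]\cdot\mathbb P[\operatorname{dist}(X,\mathcal E)\ge\zeta n]\le e^{-\zeta^2n/2}.$$
Therefore
$$\mathbb P\big[\mathcal G\text{ and }|\widehat S-\nu|>\tau/4\big]\le8e^{-\zeta^2n/2}. \tag{2}$$
By Hölder's inequality,
$$|\mathbb E\widehat S-\nu|\le\tau/4+5C^{1/p}\big(\mathbb P[\mathcal G^c]+8e^{-\zeta^2n/2}\big)^{1/7}.$$
The constant $C$ does not depend on $\Lambda'$. So this is at most $\tau/2$ if we take first $\Lambda'$ and then $n_0$ large enough. Then $|\nu-\langle v_s,v_t\rangle|\le3\tau/4$, and (2) proves the theorem with $c=\zeta^2/2$. ∎

## 4 Choosing Starting Points

A constant number of preconditioned gradient steps covers only a bounded distance in $\|\cdot\|_A$, while $\|w^*\|_A$ may be of order $\sqrt k$. We therefore need a list of starting points, one of which is within distance $R$ of a good solution. The constant $c$ in Theorem 3.2 decays very quickly with $R$. For a union bound, the exponent in the size of the list must decay faster still.

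### 4.1 A short list of candidates

**Lemma 4.1.** *For every function $F:\mathbb N\to\mathbb N$ there is a constant $R_{\max}=R_{\max}(\varepsilon,K,F)$ with the following property. From $S_1,S_2,S_3$ one can construct sets $\mathcal U_1,\dots,\mathcal U_{R_{\max}}$ of vectors of norm at most $2\sqrt k$, with*
$$|\mathcal U_R|\le R_{\max}\,e^{n/F(R)} .$$
*If $\mathcal D$ has margin $\gamma$, then for every $S_1,S_2$, with probability at least $0.99$ over $S_3$, there are integers $R,M\le R_{\max}$, a vector $u\in\mathcal U_R$ and a vector $g$ such that:*

1. *$\|g-u\|_A\le R$ and $\|g\|^2\le(1+\eta)k$;*
2. *$\mathbb E\big[\mathbf 1\{|\langle u,z\rangle|\le M\}\,(1-\langle g,z\rangle)_+\big]\le\eta$;*
3. *$\mathbb P\big[\langle u,z\rangle<-M\ \text{ or }\ M<\langle u,z\rangle\le F(R)\big]\le\eta$.*

The proof uses the following pigeonhole lemma, proved in Appendix B.

**Lemma 4.2.** *Let $J,r,M_1\in\mathbb N$, let $h:\mathbb N\to(0,1)$, and let $G:\mathbb N\to\mathbb N$ satisfy $G(T)\ge T$. There is $b$ such that, for every nonincreasing $V:\mathbb N\to[0,J]$, there are integers*
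$$M_1\le T_1\le G(T_1)<M_2\le T_2\le G(T_2)<\dots<M_r\le T_r\le G(T_r)<T'\le b$$
*with $T_i\ge h(M_i)^{-2}$ and $V(T_i)-V(T')\le h(M_i)$ for all $i$.*

*Proof of Lemma 4.1.* Fix $A$. Put $\beta=\eta/1700$ and $J=\lceil K/\beta\rceil+2$.

**Step 1: nets.** The matrix $A_0=A-I/n$ is positive semidefinite with trace at most $2$. Sudakov's inequality [LT91] says that a set of Gaussian width $W$ has a $\rho$-net of size $\exp(O(W^2/\rho^2))$. The image under $A_0^{1/2}$ of the ball of radius $\sqrt k$ has width at most $\sqrt{2k}$. Also $\|w-w'\|^2/n\le4K$ for $w,w'$ in that ball.

So for every integer $T\ge8K$, the ball has a $\sqrt T$-net $\mathcal N_T$ in $\|\cdot\|_A$ with
$$|\mathcal N_T|\le\exp(C_0Kn/T),$$
where $C_0\ge1$ is an absolute constant. These nets depend only on $A$.

**Step 2: the candidates.** Let $S_3=(z_1,\dots,z_n)$ and $\psi(s)=\ln(1+e^{-s})$. Define
$$\Psi(u)=\frac{\|u\|^2}{\beta n}+\frac1n\sum_{i=1}^n\psi(\langle u,z_i\rangle),\qquad u(T,w)=\arg\min_u\Big\{\Psi(u)+\frac{\|u-w\|_A}{T}\Big\}.$$
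Let
$$\kappa(M)=\min_{|s|\le M+2}\big(\psi'(s+\beta)-\psi'(s)\big)\in(0,\beta/4].$$
Let $b$ be given by Lemma 4.2 with
$$r=\lceil1/\beta\rceil,\quad M_1=\lceil J/\beta\rceil,\quad h=\beta\kappa,\quad G(T)=T+\lceil C_0K\rceil F(JT)+1 .$$
Put $R_{\max}=Jb$. For $M_1\le T\le b$, let $\mathcal U_{JT}$ consist of those vectors $u(T',w)$ with $G(T)<T'\le b$ and $w\in\mathcal N_{T'}$ that have norm at most $2\sqrt k$. The other sets $\mathcal U_R$ are empty. The size bound follows from Step 1.

**Step 3: choosing the scales.** Suppose $\mathcal D$ has margin $\gamma$, with witness $w^*$. For $T\ge8K$, fix $w_T\in\mathcal N_T$ with $\|w_T-w^*\|_A\le\sqrt T$.

Let $z_0\sim\mathcal D$ be independent of $S_3$. Put $\Psi^+(u)=\Psi(u)+\psi(\langle u,z_0\rangle)/n$, and define $u^+(T,w)$ using $\Psi^+$ in place of $\Psi$. The objective is $2/(\beta n)$-strongly convex and the added term is $1/n$-Lipschitz. So
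$$\|u^+(T,w)-u(T,w)\|\le\beta . \tag{3}$$
Let
$$\mathrm{opt}_T=\min_u\{\Psi^+(u)+\|u-w^*\|_A/T\},\qquad V(T)=\mathbb E\,\mathrm{opt}_T .$$
Since $\Psi(w^*)\le\Psi^+(w^*)\le k/(\beta n)+1\le J-1$, the function $V$ is nonincreasing with values in $[0,J]$. Take the integers given by Lemma 4.2, and put
$$u=u(T',w_{T'}),\qquad u^+=u^+(T',w_{T'}),\qquad U=\langle u^+,z_0\rangle .$$
The $r$ intervals $[M_i,G(T_i)]$ are disjoint. So for some $i$,
$$\mathbb P\big[U\in[M_i,G(T_i)]\big]\le\beta . \tag{4}$$
Set $T=T_i$, $R=JT$ and $M=M_i+1$. These integers do not depend on $S_3$ or $z_0$. Finally put
$$a=u(T,w^*),\qquad a^+=u^+(T,w^*),\qquad g=w^*-a+u .$$
Comparing $a$ with $w^*$ in its objective gives $\|g-u\|_A=\|w^*-a\|_A\le T\Psi(w^*)\le R$. Comparing $u$ with $w^*$ gives $\Psi(u)\le\Psi(w^*)+1$. Hence $\|u\|^2\le k+2\beta n\le4k$, and so $u\in\mathcal U_R$. In the same way, $\Psi^+(u^+)\le J$.

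**Step 4: $a$ is close to $u$.** Write $D_f(x,x')=f(x)-f(x')-\langle\nabla f(x'),x-x'\rangle$ for the Bregman divergence. The vector $u^+$ minimizes the sum of $\Psi^+$ and a convex function. So $D_{\Psi^+}(a^+,u^+)$ is at most the difference between the values of that sum at $a^+$ and at $u^+$.

Since $T'\ge T$, the value at $a^+$ is at most $\mathrm{opt}_T+1/\sqrt{T'}$. The value at $u^+$ is at least $\mathrm{opt}_{T'}-1/\sqrt{T'}$. Thus
$$\mathbb E\,D_{\Psi^+}(a^+,u^+)\le V(T)-V(T')+2/\sqrt{T'}\le3\beta\kappa(M_i)\le\beta^2 .$$
The divergence is the sum of the nonnegative divergences of the terms of $\Psi^+$. The vectors $a^+$ and $u^+$ are symmetric functions of $z_0,\dots,z_n$. Hence
$$\mathbb E\|a^+-u^+\|^2\le\beta^3n,\qquad \mathbb E\,D_\psi(\langle a^+,z_0\rangle,U)\le3\beta\kappa(M_i). \tag{5}$$

**Step 5: the three conclusions.** By (3) and (5),
$$\mathbb E\|g-w^*\|\le3\beta\sqrt k . \tag{6}$$

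If $|\langle u,z_0\rangle|\le M$, then $|U|\le M_i+2$. In that case, for every $s$,
$$D_\psi(s,U)=\int_U^s\big(\psi'(x)-\psi'(U)\big)\,dx\ge\kappa(M_i)\,(s-U-\beta)_+ .$$
Since $\langle w^*,z_0\rangle\ge1$, inequality (3) also gives
$$(1-\langle g,z_0\rangle)_+\le\langle a-u,z_0\rangle_+\le(\langle a^+,z_0\rangle-U-\beta)_++3\beta .$$
Combining these with (5),
$$\mathbb E\big[\mathbf 1\{|\langle u,z_0\rangle|\le M\}(1-\langle g,z_0\rangle)_+\big]\le6\beta . \tag{7}$$

By symmetry and $\Psi^+(u^+)\le J$, we have $\mathbb E\,\psi(U)\le J$. Since $\psi(s)\ge(-s)_+$, it follows that $\mathbb P[U<-M_i]\le J/M_i\le\beta$. Together with (3), (4) and $G(T)\ge F(R)+1$, this gives
$$\mathbb P\big[\langle u,z_0\rangle<-M\text{ or }M<\langle u,z_0\rangle\le F(R)\big]\le2\beta . \tag{8}$$

The vectors $u$ and $g$ are independent of $z_0$. Consider the sum of $3\|g-w^*\|/\sqrt k$ and the left sides of conclusions 2 and 3. By (6)–(8), its expectation over $S_3$ is at most $17\beta=\eta/100$. So with probability at least $0.99$ it is at most $\eta$. In that case $\|g\|^2\le(1+\eta/3)^2k\le(1+\eta)k$, and all three conclusions hold. ∎

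### 4.2 Gradient descent from a candidate

Let $\Lambda$ be the constant of Lemma 2.5. Let $\ell$ be the smoothed hinge loss
$$\ell(s)=\int_s^\infty\min\{1,(1-x)_+/\eta\}\,dx .$$
It is convex and satisfies $(1-s)_+-\eta\le\ell(s)\le(1-s)_+$. Its derivative lies in $[-1,0]$ and is $1/\eta$-Lipschitz.

Given $R$, $M$ and a vector $u$ with $\|u\|\le2\sqrt k$, put $c=\sqrt{\theta/k}\,u$ and $L=\sqrt{\theta/k}\,A^{-1/2}$. Both have norm at most $1$. Define the convex function
$$\Phi(v)=\mathbb E\big[\mathbf 1\{|\langle u,z\rangle|\le M\}\,\ell(\langle u,z\rangle+\langle v,y\rangle)\big]+\|c+Lv\|^2 .$$
Put $Q=\Lambda+2+4R$ and $t_R=\lceil R^2Q^2/\eta^2\rceil$. The *iterates* of $(R,M,u)$ are the vectors $w_t=u+A^{-1/2}v_t$ for $0\le t\le t_R$, where
$$v_0=0,\qquad v_{t+1}=v_t-(\eta/Q^2)\,\nabla\Phi(v_t).$$

**Proposition 4.3.** *Suppose $y$ is $\Lambda$-regular and $F(R)\ge1+2R\Lambda/\eta$. If $(R,M,u,g)$ satisfies the conclusions of Lemma 4.1, then some iterate has $\mathsf{Score}(w_t)\le\theta+6\eta$.*

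*Proof.* Let $v^*=A^{1/2}(g-u)$. Then $\|v^*\|\le R$ and $\Phi(v^*)\le\eta+\theta(1+\eta)\le\theta+2\eta$. Also $\|\nabla\Phi(v)\|\le Q$ whenever $\|v\|\le2R$.

As long as $\Phi(v_t)>\theta+3\eta$ and $\|v_t-v^*\|\le R$, convexity gives
$$\|v_{t+1}-v^*\|^2<\|v_t-v^*\|^2-\eta^2/Q^2 .$$
So some $t\le t_R$ has $\Phi(v_t)\le\theta+3\eta$ and $\|v_t\|\le2R$. We bound the score of $w_t$ in three parts.

- The norm term and the points with $|\langle u,z\rangle|\le M$ contribute at most $\Phi(v_t)+\eta$.
- The points in conclusion 3 contribute at most $\eta$.
- A point with $\langle u,z\rangle>F(R)$ contributes only if $|\langle v_t,y\rangle|>2R\Lambda/\eta$. By Markov's inequality this has probability at most $\eta$.

The total is at most $\theta+6\eta$. ∎

### 4.3 Correctness of the tester

We apply Section 3 to $X=S_4$ and the map $z\mapsto\bar y=(y,1)$. If $y$ is $\Lambda$-regular, then $\bar y$ is $4\Lambda$-regular. Choose an absolute constant $\Lambda_0$ such that, in this case, $\mathbb P[\Gamma\le\Lambda_0]\ge0.99$.

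View each $v_t$ as having last coordinate $0$. A gradient step is then one population step followed by one linear step. If $e$ is the last basis vector, then
$$\mathsf{Score}(w_t)=\Big\langle e,\ \mathbb E\big[\min\{1,(1-\langle u,z\rangle-\langle v_t,\bar y\rangle)_+\}\,\bar y\big]\Big\rangle+\langle c+Lv_t,\,c+Lv_t\rangle .$$
This is a sum of two inner products of vectors in a population program. The size of the program depends only on $R$ and $\varepsilon$. In particular it does not depend on $M$, because Definition 3.1 allows $\varphi$ to depend arbitrarily on $z$.

Theorem 3.2 with $\tau=\eta/2$ now gives an estimate of each score. For some $c_R=c_R(\varepsilon)>0$ and all large $n$, the probability that $\Gamma\le\Lambda_0$ and the estimate errs by more than $\eta$ is at most $16e^{-c_Rn}$. Only now do we choose
$$F(R)=\big\lceil\max\{2/c_R,\ 1+2R\Lambda/\eta\}\big\rceil .$$

**Definition 4.4 (Margin tester).**

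1. Compute $A$ from $S_1$ and $S_2$.
2. Compute the sets $\mathcal U_R$ of Lemma 4.1 from $A$ and $S_3$.
3. For all $R,M\le R_{\max}$ and $u\in\mathcal U_R$, estimate the score of every iterate of $(R,M,u)$ using $S_4$.
4. Accept if and only if some estimate is at most $\theta+7\eta$.

*Proof of Theorem 1.3.* With probability at least $0.97$, the vector $y$ is $\Lambda$-regular. Condition on any $S_1,S_2,S_3$ for which it is. All the programs are now fixed and independent of $S_4$, and the event $\Gamma\le\Lambda_0$ is common to all of them. So the probability that some estimate errs by more than $\eta$ is at most
$$0.01+\sum_{R\le R_{\max}}R_{\max}^2\,(t_R+1)\,e^{c_Rn/2}\cdot16e^{-c_Rn}.$$
This is at most $0.02$ for large $n$. Thus all estimates are accurate with probability at least $0.95$.

If $\mathcal D$ is $\varepsilon$-far, then every accurate estimate exceeds $\theta+7\eta$ by Proposition 2.2, and the tester rejects.

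If $\mathcal D$ has margin $\gamma$, then the conclusions of Lemma 4.1 fail with probability at most $0.01$. When they hold, Proposition 4.3 gives an iterate of score at most $\theta+6\eta$, and the tester accepts.

The tester uses $4\lceil k/K\rceil$ samples. For $K=8/\delta$ and large $k$, this is at most $\delta k$. ∎

## 5 A Lower Bound for the Hinge Loss

We hide one bit in a tree of polynomial secret-sharing schemes [Sha79]. A small constant fraction of the leaves reveals almost nothing about the bit. The hinge loss detects it through a linear program over local marginals, as in LP decoding [FWK05]. We keep the notation $k=1/\gamma^2$. All other symbols are local to this section.

### 5.1 Hiding a bit

Let $q_0=64$, $q_j=q_{j-1}^2$ and $n_j=q_j^{20}$. Put $k'=k/(4q_0^{16})$. Let $h$ be maximal with $n_1\cdots n_h\le k'$, and let $r=\lfloor k'/(n_1\cdots n_h)\rfloor$. Then $r<n_{h+1}$, and $h\ge1$ for large $k$.

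Take a forest with $r$ roots at level $h$, in which each node at level $j\ge1$ has $n_j$ children. Let $N_j$ be the number of nodes at level $j$, so that $k'/2\le N_0\le k'$. Give each child $u$ of a level-$j$ node an evaluation point $\xi_u\in\mathbb F_{q_{j-1}}$, using each field element equally often among siblings.

Identify $\mathbb F_{q_j}$ with $\mathbb F_{q_{j-1}}^2$ as a set. For a polynomial $P$ of degree at most $3$ over $\mathbb F_{q_{j-1}}$, let $\operatorname{sec}(P)\in\mathbb F_{q_j}$ be the pair of its coefficients of degrees $2$ and $3$.

Given a bit $s\in\{0,1\}$, label every root by $s$. An internal node $v$ with label $c_v$ independently picks a uniformly random $P_v$ with $\operatorname{sec}(P_v)=c_v$. It labels each child $u$ by $c_u=P_v(\xi_u)$.

**Lemma 5.1.** *There is an absolute constant $c>0$ such that the following holds. If we observe $m\le cN_0$ independent uniform leaves and their labels, then the distributions of the observations under $s=0$ and $s=1$ are within total variation distance $1/10$.*

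*Proof.* Call a leaf *exposed* if it is sampled. Call an internal node exposed if at least three of its children are.

Fix the sampled positions. If $v$ is not exposed, the law of the observed labels below $v$ does not depend on $c_v$. This follows by induction. The subtrees of unexposed children contribute laws that do not depend on their labels. The labels of the at most two exposed children have a joint law that does not depend on $c_v$, because the two low coefficients of $P_v$ are uniform.

An exposed root is the root of a complete ternary subtree whose $3^h$ leaves are all sampled. The number of such subtrees in the forest is at most
$$n_{h+1}\prod_{j=1}^hn_j^{3^{h-j+1}}\le C^{3^h}$$
for an absolute constant $C$, since $\sum_j3^{-j}\ln n_j<\infty$. So some root is exposed with probability at most $(Cm/N_0)^{3^h}$. Take $c=1/(10C)$. ∎

### 5.2 Encoding the tree in a distribution

Introduce the following real variables:

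- one variable $t$;
- a variable $\mu_{v,\sigma}$ for each node $v$ and each possible label $\sigma$ of $v$;
- a variable $x_{v,P}$ for each internal node $v$ and each polynomial $P$.

At the roots, $\mu_{v,1}$ is replaced by the constant $0$. For each internal node $v$ at level $j$, impose the following constraints, each of the form $\mathcal L\ge0$:
$$x_{v,P}\ge0,\qquad t-\sum_Px_{v,P}\ge0,\qquad \mu_{v,\sigma}-\sum_{\operatorname{sec}(P)=\sigma}x_{v,P}\ge0, \tag{9}$$
$$\sum_{P(\xi_u)=\sigma}x_{v,P}-\mu_{u,\sigma}\ge0\qquad(u\text{ a child of }v,\ \sigma\in\mathbb F_{q_{j-1}}). \tag{10}$$
Give each constraint in (9) weight $1/N_j$ and each constraint in (10) weight $1/N_{j-1}$. There are $q_j^2$ polynomials at a level-$j$ node, so the total weight at level $j$ is at most $2q_j^2$. Let $W$ be the weighted sum of the violations $(-\mathcal L)_+$.

**Lemma 5.2.** *If $s=1$ and $t\le2$, then the average of $\mu_{u,c_u}$ over the leaves is at most $1/8+2W$.*

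*Proof.* Fix a node $v$ at level $j$. Let $\alpha$ be the sum of its violations in (9). Let $\alpha'$ be the sum of its violations in (10), divided by $n_j$.

A polynomial $P\ne P_v$ agrees with $P_v$ on at most a $3/q_{j-1}$ fraction of the children. So
$$\frac1{n_j}\sum_u\mu_{u,c_u}\le(x_{v,P_v})_++\frac3{q_{j-1}}\sum_P(x_{v,P})_++\alpha' .$$
By (9), $(x_{v,P_v})_+\le\mu_{v,c_v}+\alpha$ and $\sum_P(x_{v,P})_+\le t+\alpha$. The right side is therefore at most $\mu_{v,c_v}+6/q_{j-1}+2(\alpha+\alpha')$.

Average over $v$ and sum over the levels. At the roots $\mu_{v,c_v}=0$, and $\sum_{j\ge0}6/q_j<1/8$. ∎

Define a weight vector $w$ with one coordinate for each variable. The coordinate of $t$ is $t\sqrt k/2$. The coordinate of a variable attached to a level-$j$ node is $q_j^8$ times that variable. The distribution $\mathcal D$ is an equal mixture of two parts.

- **Leaf points.** Pick a uniform leaf $u$, and output the vector $z$ for which $\langle w,z\rangle=\mu_{u,c_u}$.
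- **Constraint points.** Pick a constraint $\mathcal L\ge0$ with probability $\mathrm{weight}/(q_j^3Z)$, where $j$ is its level. Output the vector $z$ for which $\langle w,z\rangle=t+8q_j^3\mathcal L$. The normalizing constant satisfies $Z\le\sum_{j\ge1}2/q_j\le1$.

All these points lie in the unit ball. A leaf point has norm $q_0^{-8}$. A level-$j$ constraint point has at most $q_j^2+1$ entries of size $8q_j^{-5}$ and at most one of size $8/q_j$. Its $t$-entry has size at most $18q_j^3/\sqrt k\le18q_j^{-7}$.

*Proof of Theorem 1.5.* Suppose $s=0$. Set $t=1$, $\mu_{v,\sigma}=\mathbf 1\{\sigma=c_v\}$ and $x_{v,P}=\mathbf 1\{P=P_v\}$. All constraints hold, so $\langle w,z\rangle\ge1$ always. Moreover,
$$\|w\|^2\le k/4+N_0q_0^{16}+\sum_{j\ge1}2N_jq_j^{16}\le k/4+2N_0q_0^{16}\le k .$$
Hence $\mathsf{hinge}_\gamma(\mathcal D)=0$.

Suppose $s=1$ and $\|w\|^2\le k$, so that $t\le2$. The hinge loss on a level-$j$ constraint point is at least $8q_j^3(-\mathcal L)_+-1$. So the constraint points have average loss at least $8W-1$. By Lemma 5.2, the leaf points have average loss at least $7/8-2W$.

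If $W\ge1/4$, the first bound is at least $1$. Otherwise the second is at least $3/8$. Hence $\mathsf{hinge}_\gamma(\mathcal D)\ge3/16$.

The constraint points do not depend on the labels. By Lemma 5.1, distinguishing the two cases requires $\Omega(N_0)=\Omega(k)$ samples. ∎

## Appendix A. Moments after Preconditioning

We use two standard facts [LT91], in which the $\sigma_i$ are independent uniform signs.

- *Symmetrization.* The expected supremum of the deviation between empirical and true means over a class of functions is at most $2\,\mathbb E\sup_f|\frac1n\sum_i\sigma_if(y_i)|$.
- *Contraction.* If $\phi$ is $1$-Lipschitz and $\phi(0)=0$, then for fixed vectors $x_i$,
$$\mathbb E\sup_{\|v\|\le1}\Big|\frac1n\sum_i\sigma_i\phi(\langle v,x_i\rangle)\Big|\le\frac2n\Big(\sum_i\|x_i\|^2\Big)^{1/2}. \tag{11}$$

*Proof of Lemma 2.4.* Let $\phi_H(s)=(|s|-H)_+$, and put
$$\omega(H)=\mathbb E\sup_{\|v\|\le1}\Big|\frac1n\sum_i\phi_H(\langle v,y_i\rangle)-\mathbb E\,\phi_H(\langle v,y\rangle)\Big| .$$
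The two facts give $\omega(H)\le4\sqrt\Lambda$ for all $H\ge0$. Taking $H=0$, the quantity $\Gamma_1=\sup_{\|v\|\le1}\frac1n\sum_i|\langle v,y_i\rangle|$ has $\mathbb E\,\Gamma_1\le5\Lambda$.

Let $\widehat\Sigma=\frac1n\sum_iy_iy_i^\top$. Then
$$\mathbb E\operatorname{tr}\widehat\Sigma^2=n^{-2}\sum_{i,j}\mathbb E\langle y_i,y_j\rangle^2\le2\Lambda^2n .$$

Let $H\ge1$ and $\rho=H^{2/5}$. Symmetrize and condition on the $y_i$. Let $\Pi$ project onto the eigenspaces of $\widehat\Sigma$ with eigenvalue above $\rho$. Write $\langle v,y_i\rangle=a_i+b_i$ with $a_i=\langle v,\Pi y_i\rangle$. Then $\frac1n\sum_ib_i^2\le\rho$, and
$$|\phi_H(a_i+b_i)-\phi_H(a_i)|\le|b_i|\,\mathbf 1\{|a_i+b_i|+|b_i|>H\}.$$
By Cauchy–Schwarz and Markov's inequality, the average of the right side is at most $\sqrt{\rho(\Gamma_1+\sqrt\rho)/H}$, uniformly in $v$.

By (11), the signed average of the $\phi_H(a_i)$ has expected supremum at most
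$$2\sqrt{\operatorname{tr}(\Pi\widehat\Sigma)/n}\le2\sqrt{\operatorname{tr}(\widehat\Sigma^2)/(n\rho)} .$$
Taking expectations over the $y_i$ gives $\omega(H)\le C'(\Lambda)H^{-1/5}$.

Finally, $|s|^p=p(p-1)\int_0^\infty\phi_H(s)H^{p-2}\,dH$. So the quantity in the lemma is at most $\int_0^\infty\omega(H)H^{-5/6}\,dH$. This is bounded in terms of $\Lambda$, because $1/5+5/6>1$. ∎

*Proof of Lemma 2.5.* Let $W=I+\sum_{z\in S_1}zz^\top$, $A_1=W/n$ and $\Sigma=\mathbb E\,zz^\top$. We first show that $y'=A_1^{-1/2}z$ is weakly regular. Clearly $\|y'\|^2\le n$.

If $\|w\|_{A_1}\le1$, then $\|w\|\le\sqrt n$ and the mean of $|\langle w,z\rangle|$ over $S_1$ is at most $1$. Symmetrization and (11) therefore give
$$\mathbb E_{S_1}\sup_{\|v\|\le1}\mathbb E|\langle v,y'\rangle|\le5 .$$

For the trace, let the columns of $Z$ be two fresh samples, and let $B=Z^\top W^{-1}Z$. Then
$$\mathbb E_{S_1}\operatorname{tr}[(A_1^{-1}\Sigma)^2]=n^2\,\mathbb E B_{12}^2 .$$
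Consider the matrix with entries $z_i^\top(W+ZZ^\top)^{-1}z_j$, indexed by all $n+2$ samples. Its eigenvalues lie in $[0,1]$, so its squared entries sum to at most $n+2$. By exchangeability, each off-diagonal entry has second moment at most $1/(n+1)$.

Its block on the two fresh samples is $I-(I+B)^{-1}$, whose off-diagonal entry is $B_{12}/\det(I+B)$. Since $\det(I+B)\le4$, we get $n^2\,\mathbb EB_{12}^2\le16n$. By Markov's inequality, $y'$ is weakly $1600$-regular with probability at least $0.98$ over $S_1$.

Now apply Lemma 2.4 to $y'$ and $S_2$. With probability at least $0.99$, the supremum there is at most an absolute constant $C$. If $\|w\|_A\le1$, then $\|w\|_{A_1}\le1$ and the mean of $|\langle w,z\rangle|^p$ over $S_2$ is at most $1$. Hence $\mathbb E|\langle w,z\rangle|^p\le1+C$, which is the moment condition for $y=A^{-1/2}z$.

The other two conditions pass from $y'$ to $y$, because $A^{-1}\preceq A_1^{-1}$ and $0\preceq\Sigma^{1/2}A^{-1}\Sigma^{1/2}\preceq\Sigma^{1/2}A_1^{-1}\Sigma^{1/2}$. ∎

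## Appendix B. The Pigeonhole Lemma

*Proof of Lemma 4.2.* We define $b=b(r,M_1)\ge M_1$ by induction on $r$, for all $M_1$ at once. For $r=0$, take $T'=b(0,M_1)=M_1$.

For $r\ge1$, put
$$t_0=\max\{M_1,\lceil h(M_1)^{-2}\rceil\},\qquad t_{s+1}=b\big(r-1,\,G(t_s)+1\big).$$
Let $b(r,M_1)=t_S$, where $S=\lceil J/h(M_1)\rceil$.

The sequence $t_s$ is increasing and $V$ takes values in $[0,J]$. So some $s<S$ satisfies $V(t_s)-V(t_{s+1})\le h(M_1)$. Set $T_1=t_s$, and apply the induction hypothesis starting from $G(t_s)+1$. It supplies the remaining integers, with $T'\le t_{s+1}$. Since $V$ is nonincreasing, $V(T_1)-V(T')\le h(M_1)$. ∎
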